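# A short proof of the Braverman–Finkelberg theorems on zastava spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman and Finkelberg proved that zastava spaces are normal, that in simply laced type they are Gorenstein with canonical singularities, and that the K-theoretic J-function of the flag variety then satisfies a fermionic recursion. We prove all three statements directly in coordinates. The functions on the normalization are spanned, over the functions on the configuration space, by explicit sums that do not depend on the defect of a quasi-map. Adding enough defect factors through an affine space, which forces normality. The statement about singularities follows because a logarithmic form has at most simple poles. The recursion follows by counting the explicit sums.

## 1. Introduction

Let $G$ be a simply connected semisimple complex group with Borel subgroup $B=TU$, simple coroots $\alpha_i$ and simple roots $\alpha_i^*$ ($i\in I$). Extend $*$ linearly. For $\alpha=\sum a_i\alpha_i$ with all $a_i\ge0$, put
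$$|\alpha|=\sum_i a_i,\qquad (q)_\alpha=\prod_i\prod_{k=1}^{a_i}(1-q^k).$$

Let $\mathcal{QM}^\alpha$ be the space of quasi-maps $\mathbb P^1\to G/B$ of degree $\alpha$, and let $Z^\alpha$ be the *zastava space* of quasi-maps based at $\infty$. As in [BF1], both carry their reduced structure.

Let $M^\alpha\to Z^\alpha$ be the Kontsevich resolution by the smooth Deligne–Mumford stack of based stable maps [FFKM, §8]. The $T\times\mathbb C^*$-character $\mathfrak J_\alpha(z,q)$ of $R\Gamma(M^\alpha,\mathcal O)$ is the degree $\alpha$ coefficient of the K-theoretic J-function of $G/B$.

**Theorem.**

1. For every $G$ and $\alpha$, the varieties $Z^\alpha$ and $\mathcal{QM}^\alpha$ are normal.
2. They have rational singularities. If $G$ is simply laced, they are Gorenstein with canonical singularities.
3. If $G$ is simply laced, with $(\alpha_i,\alpha_i)=2$, then
$$\mathfrak J_\alpha=\sum_{0\le\beta\le\alpha}\frac{q^{(\beta,\beta)/2}z^{\beta^*}}{(q)_{\alpha-\beta}}\,\mathfrak J_\beta .$$

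This contains both main theorems of Braverman and Finkelberg [BF1, Theorems 1.2 and 1.5]. We do not treat their supplementary results on affine and twisted zastava spaces.

### Previous proofs

In [BF1], normality is deduced from the normality of affine Schubert varieties, by approximating $Z^\alpha$ with transversal slices in the affine Grassmannian. Part 2 uses a boundary equation built from the Deligne pairing and Faltings' trivialization, the symplectic form of [FKMM], and a discrepancy computation on $M^\alpha$. Part 3 uses flatness and a filtration by boundary strata. Rational singularities in the remaining types were proved in [BF2, Proposition 5.2], again by computing discrepancies on $M^\alpha$.

Kato [Ka] gave a second proof of normality, for a larger class of varieties. It uses Frobenius splitting of semi-infinite flag manifolds and global bases.

Labelle [La, Theorem 2.1] gave a short derivation of the recursion for the Hilbert series of $\mathbb C[Z^\alpha]$. It takes as input the identification of this ring with a Coulomb branch convolution algebra [BFN, Corollary 3.4] and the monopole formula. It does not address parts 1 and 2.

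### What is new

The contribution is the proof, which has three steps.

* **Functions** (§§3–4). A rank two calculation and a leading term argument describe the functions on the normalization of $Z^\alpha$, in every type.
* **Normality** (§5). These functions descend to $Z^\alpha$, because adding defect factors through an affine space. This is the main new idea.
* **Singularities** (§6). A general bound on logarithmic forms replaces the computation of discrepancies.

We use no affine Grassmannians, Kac–Moody theory, positive characteristic, determinant bundles or convolution algebras. Stable maps appear only through the definition of $\mathfrak J_\alpha$. The one substantial theorem we quote is that klt singularities are rational; [BF1] also uses a form of it. The two standard facts about $Z^\alpha$ that we need are reproved in the appendix.

### Borrowed ideas

The coordinates and the volume form come from [FKMM], and the coordinate expression for the boundary equation from [BDF]. Reduction to codimension one and the leading term filtration are modelled on [BFN]. The rank two models appear in [BDF] and [NW].

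In simply laced type our sums are products of the fundamental monopole operators of [BFN]. Weekes [We] proved generation by such operators for Coulomb branches, and Muthiah and Weekes [MW] proved their compatibility with adding defect. Here that compatibility is used to *prove* that they are regular on $Z^\alpha$.

Comparing normalizations with a smooth object is in the spirit of Faltings [Fa]. The use of a boundary divisor in non-simply laced type follows [BF2].

## 2. Coordinates

Let $N$ be the unipotent radical of the opposite Borel subgroup, with Lie algebra $\mathfrak n$. Choose root vectors $e_i\in\mathfrak n$ of weight $-\alpha_i^*$ and put $x_i(a)=\exp(ae_i)$. Let $\chi_i:N\to\mathbb G_a$ be the homomorphism with $\chi_i(x_i(a))=a$ that kills $x_j$ for $j\neq i$. For $i\ne j$ put $c_{ij}=-\langle\alpha_j,\alpha_i^*\rangle\geq 0$.

Let $v_i$ be a highest weight vector of the fundamental representation $V_i$. Put $v=(v_i)$ and $X=\overline{Gv}\subset\bigoplus V_i$.

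In Plücker coordinates, with base point $B$, the variety $Z^\alpha$ consists of the polynomial maps $f=(f_i):\mathbb A^1\to X$ with
$$f_i=t^{a_i}v_i+\text{terms of lower degree}.$$
The $v_i$-component $Q_i$ of $f_i$ is monic of degree $a_i$. This gives a morphism $\pi:Z^\alpha\to\mathbb A^\alpha$ to the affine space of such tuples $Q=(Q_i)$. We always write $P=\prod_iQ_i$.

The points of $X$ whose $v_i$-components all equal $1$ form the closed orbit $Nv\cong N$. So $f_i=Q_i\,nv_i$ for a unique $n\in N(\mathbb C(t))$, and the coordinates of $n$ are polynomials in the $f_i/Q_i$. Thus
$$Z^\alpha=\{(Q,n):\ Q\in\mathbb A^\alpha,\ n(\infty)=1,\ Q_i\,nv_i\in V_i[t]\text{ for all }i\}.$$

*Adding defect* is the morphism $Z^\alpha\times\mathbb A^\gamma\to Z^{\alpha+\gamma}$ that sends $((Q,n),D)$ to $(QD,n)$. Let $\mathring Z^\alpha$ be the open set of based maps, where no $f_i$ has a zero. Every point of $Z^\alpha$ is obtained by adding defect to a unique point of some $\mathring Z^\beta$ with $\beta\le\alpha$.

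We use two standard facts, which go back to [FM, §§3, 6] and are proved in the appendix.

**(Z1) Factorization.** Consider the open set of $(Q',Q'')\in\mathbb A^\beta\times\mathbb A^\gamma$ with $P',P''$ coprime. It is étale over $\mathbb A^{\beta+\gamma}$. Over it, the pullback of $Z^{\beta+\gamma}$ is isomorphic to $Z^\beta\times Z^\gamma$. The point $(Q'Q'',n)$ corresponds to the pair $(Q',n'),(Q'',n'')$ for which $nn'^{-1}$ is regular at the roots of $P'$ and $nn''^{-1}$ is regular at the roots of $P''$. Moreover $\chi_i(n)=\chi_i(n')+\chi_i(n'')$.

**(Z2) Dimensions.** $Z^\alpha$ is irreducible of dimension $2|\alpha|$, the open set $\mathring Z^\alpha$ is smooth, and the fibres of $\pi$ have dimension at most $|\alpha|$.

If $\alpha=a\alpha_i$, then $nv_j=v_j$ for $j\ne i$. So $n=x_i(R/Q_i)$ with $R$ an arbitrary polynomial of degree less than $a$, and $Z^{a\alpha_i}=\mathbb A^{2a}$.

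For general $\alpha$, take an index set $S=\bigsqcup S_i$ with $|S_i|=a_i$, and call $i$ the *colour* of $s\in S_i$. Order $I$, and order $S$ compatibly. Let $W$ be the group of colour-preserving permutations of $S$.

By (Z1), the *generic locus* of $Z^\alpha$, where $P$ has simple roots, is the quotient by $W$ of
$$\{(w_s,u_s)_{s\in S}\in\mathbb A^{2|\alpha|}:\text{ the }w_s\text{ are distinct}\}.$$
The coordinates are defined by
$$Q_i=\prod_{s\in S_i}(t-w_s),\qquad \chi_i(n)=\sum_{s\in S_i}\frac{u_s}{t-w_s}.$$
In these coordinates, **adding defect means adding indices $s$ with $u_s=0$**. With the conventions of [BF1, §7.2], the $T\times\mathbb C^*$-weight of $w_s$ is $q$, and that of $u_s$ is $qz^{\alpha_i^*}$ for $s\in S_i$.

## 3. A criterion for regularity

For $\lambda\in\mathbb N^S$ write $u^\lambda=\prod u_s^{\lambda_s}$. For distinct $r\in S_i$ and $s\in S_j$ put
$$m_{rs}(\lambda)=\begin{cases}\min(c_{ij}\lambda_r,\ c_{ji}\lambda_s)&\text{if }i\ne j,\\ -2\min(\lambda_r,\lambda_s)&\text{if }i=j,\end{cases}
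\qquad K_\lambda=\prod_{r<s}(w_r-w_s)^{-m_{rs}(\lambda)} .$$
Whenever a pair $r,s$ is fixed, we write
$$\delta=w_r-w_s,\qquad \sigma=u_r+u_s,\qquad y=\delta u_r,$$
so that $\delta^2u_ru_s=y(\delta\sigma-y)$. Let $\mathcal O_{rs}$ be the ring $\mathbb C[w]$ with all differences of two variables inverted except $\pm\delta$.

**Lemma 1.** Let $\alpha=\alpha_i+\alpha_j$ with $i\ne j$, and let $S_i=\{r\}$, $S_j=\{s\}$. Then $\mathbb C[Z^\alpha]$ is spanned over $\mathbb C[w_s]$ by the monomials $\delta^\nu u_r^ku_s^l$ with
$$k\ge0,\qquad l\ge0,\qquad \nu+c_{ij}k\ge0,\qquad \nu+c_{ji}l\ge0. \tag{1}$$
In particular, $Z^\alpha$ is the product of $\mathbb A^1$ and a normal toric threefold.

*Proof.* We may assume $c_{ji}\le1$. Put $c=c_{ij}$, and consider
$$n=x_j\Big(\frac{u_s}{\delta}\Big)\,x_i\Big(\frac{u_r}{t-w_r}\Big)\,x_j\Big(-\frac{u_s(t-w_r)}{\delta\,(t-w_s)}\Big).$$
Then $n(\infty)=1$, $\chi_i(n)=u_r/(t-w_r)$ and $\chi_j(n)=u_s/(t-w_s)$. Since $e_i^2e_jv_j=0$, we find
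$$\begin{aligned}
(t-w_r)\,nv_i&=(t-w_r)v_i+u_r\,x_j(u_s/\delta)\,e_iv_i,\\
(t-w_s)\,nv_j&=(t-w_s)v_j+u_s\,e_jv_j-\frac{u_ru_s}{\delta}\,x_j(u_s/\delta)\,e_ie_jv_j ,
\end{aligned}$$
and $n$ fixes the other $v_k$. These expressions are polynomial in $t$, so they give the point of $Z^\alpha$ with coordinates $(w,u)$. As the generic locus is dense, their coefficients generate $\mathbb C[Z^\alpha]$.

For the $j$-th copy of $\mathfrak{sl}_2$, the vector $e_iv_i$ is a highest weight vector of weight $c$. The vector $e_ie_jv_j$ is zero if $c=0$, and otherwise is a highest weight vector of weight $c-1$. So $\mathbb C[Z^\alpha]$ is generated by $w_s$, $\delta$, $u_s$ and $u_r(u_s/\delta)^k$ for $0\le k\le c$. The products of the generators other than $w_s$ are exactly the $\delta^\nu u_r^ku_s^l$ with $k,l\geq 0$ and $\nu\ge-\min(ck,l)$. This is condition (1). ∎

Let $\widetilde Z^\alpha$ be the normalization of $Z^\alpha$.

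**Lemma 2.** The ring $\mathbb C[\widetilde Z^\alpha]$ consists of the $W$-invariant elements $h=\sum_\lambda h_\lambda(w)u^\lambda$ of $\mathbb C[w,u][\prod_{r<s}(w_r-w_s)^{-1}]$ that satisfy the following for every pair $r\neq s$.

* **(A)** If $r,s$ have different colours, then $h_\lambda\in\delta^{-m_{rs}(\lambda)}\mathcal O_{rs}$ for all $\lambda$.
* **(B)** If $r,s$ have the same colour, then $h$ is a polynomial over $\mathcal O_{rs}$ in $\sigma$, $y$ and the $u$'s other than $u_r,u_s$.

*Proof.* Let $Z^\circ\subset Z^\alpha$ be the open set where $P$ has at least $|\alpha|-1$ distinct roots. By (Z2), its complement has codimension at least two.

By (Z1), $Z^\circ$ is covered by the generic locus and by one étale chart for each pair $r\in S_i$, $s\in S_j$. This chart is the open subset of $Z^{\alpha_i+\alpha_j}\times(\mathbb A^2)^{|\alpha|-2}$ where no two $w$'s coincide, except possibly $w_r$ and $w_s$. All these charts are normal. Hence $\mathbb C[\widetilde Z^\alpha]=\mathcal O(Z^\circ)$.

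For $i\ne j$, regularity on the chart is (A), by Lemma 1. For $i=j$, we have
$$R=u_r(t-w_s)+u_s(t-w_r)=\sigma(t-w_r)+y$$
on $Z^{2\alpha_i}$. So $(w_r,w_s,\sigma,y)$ are coordinates on the double cover of $Z^{2\alpha_i}$ that orders the two roots. For invariant $h$, regularity is therefore (B). ∎

## 4. All functions on the normalization

Call a pair $\kappa=(i,k)$ with $i\in I$ and $k\ge1$ a *column* of colour $i$. Whenever $c_{ji}=1$, *link* each column $(j,l)$ to $(i,\lceil l/c_{ij}\rceil)$. Then each column of colour $i$ is linked to exactly $c_{ij}$ columns of colour $j\neq i$, and to none of colour $i$. In simply laced type, the columns form one copy of the Dynkin diagram for each $k$. Sums and products over $\kappa\sim\kappa'$ take each link once, with $\kappa$ of smaller colour.

Choose integers $b_\kappa\ge0$, almost all zero. Choose symmetric polynomials $p_\kappa$ in $b_\kappa$ variables, with $p_\kappa=1$ when $b_\kappa=0$. These data do not involve $\alpha$. For every $\alpha$ define
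$$\Phi^\alpha_{b,p}=\sum_{(A_\kappa)}\ \frac{\displaystyle\prod_\kappa\Big(p_\kappa(w_{A_\kappa})\prod_{s\in A_\kappa}u_s\prod_{\substack{r,s\in A_\kappa\\ r<s}}(w_r-w_s)^2\Big)}{\displaystyle\prod_{\kappa\sim\kappa'}\ \prod_{r\in A_\kappa,\ s\in A_{\kappa'}}(w_r-w_s)} . \tag{2}$$
The sum runs over all families of subsets $A_{(i,k)}\subset S_i$ with $|A_\kappa|=b_\kappa$, and $w_A$ means $(w_s)_{s\in A}$. An empty sum is zero.

**Lemma 3.** $\Phi^\alpha_{b,p}\in\mathbb C[\widetilde Z^\alpha]$.

*Proof.* The sum is $W$-invariant, so we check the two conditions of Lemma 2.

(A) In a term with monomial $u^\mu$, the index $r$ occurs in $\mu_r$ columns and $s$ occurs in $\mu_s$ columns. The power of $\delta$ in the denominator is the number of links between these two sets of columns. This number is at most $\min(c_{ij}\mu_r,c_{ji}\mu_s)$.

(B) Let $r,s\in S_i$, and group the terms according to the sets $A_\kappa\setminus\{r,s\}$. No two columns of colour $i$ are linked. So the sum over a group is a factor not involving $r,s$, times one factor for each column of colour $i$. According as $|A_\kappa\cap\{r,s\}|$ is $0$, $1$ or $2$, that factor is
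$$1,\qquad u_rg(w_r)+u_sg(w_s),\qquad\text{or}\qquad \delta^2u_ru_s\,g(w_r)g(w_s).$$
Here $g(t)$ is a polynomial in $t$ and the other $w$'s, divided by a product of factors $t-w_{r'}$ with $r'\ne r,s$. All three lie in $\mathcal O_{rs}[\sigma,y]$, because
$$u_rg(w_r)+u_sg(w_s)=\sigma g(w_s)+y\,\frac{g(w_r)-g(w_s)}{\delta},\qquad \delta^2u_ru_s=y(\delta\sigma-y).\qquad ∎$$

**Proposition 4.** The functions $\Phi^\alpha_{b,p}$ span $\mathbb C[\widetilde Z^\alpha]$ over $\mathbb C[\mathbb A^\alpha]=\mathbb C[w]^W$. The character of $\mathbb C[\widetilde Z^\alpha]$ is
$$\sum_{\alpha=\beta_0\ge\beta_1\ge\beta_2\ge\cdots}\frac{q^{\sum_\kappa b_\kappa^2-\sum_{\kappa\sim\kappa'}b_\kappa b_{\kappa'}}\ z^{(\beta_1+\beta_2+\cdots)^*}}{\prod_{k\ge0}(q)_{\beta_k-\beta_{k+1}}}. \tag{3}$$
Here $\beta_k=0$ for large $k$, and $b$ is defined by $\beta_k=\sum_ib_{(i,k)}\alpha_i$ for $k\ge1$.

*Proof.* Put $\|\lambda\|^2=\sum\lambda_s^2$. Call $\lambda$ a *leading exponent* of $h$ if it has maximal norm among the exponents with $h_\lambda\neq0$. Let $W_\lambda\subset W$ be the stabilizer of $\lambda$.

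*Step 1. If $\lambda$ is a leading exponent of $h\in\mathbb C[\widetilde Z^\alpha]$, then $h_\lambda\in K_\lambda\,\mathbb C[w]^{W_\lambda}$.*

Both $h_\lambda$ and $K_\lambda$ are $W_\lambda$-invariant. So it suffices to show that $h_\lambda\in\delta^{-m_{rs}(\lambda)}\mathcal O_{rs}$ for each pair $r,s$. For different colours this is (A).

For equal colours, put $k=\min(\lambda_r,\lambda_s)$. Let $H=\sum h_\mu u_r^{\mu_r}u_s^{\mu_s}$, summed over the $\mu$ that agree with $\lambda$ outside $\{r,s\}$ and have $\mu_r+\mu_s=\lambda_r+\lambda_s$. Since $\sigma$ and $y$ are linear in $u_r,u_s$, condition (B) gives $H\in\mathcal O_{rs}[\sigma,y]$.

By maximality of $\|\lambda\|$, every $\mu$ occurring in $H$ has $\mu_r,\mu_s\ge k$. So $H$ is divisible over $\mathbb C(w)$ by $(\delta^2u_ru_s)^k=(y(\delta\sigma-y))^k$. Up to sign this divisor is monic in $y$, so the quotient lies in $\mathcal O_{rs}[\sigma,y]\subset\mathcal O_{rs}[u_r,u_s]$. Hence $h_\lambda\in\delta^{2k}\mathcal O_{rs}$.

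*Step 2. Every such leading coefficient is attained by a combination of the $\Phi$'s.*

Given $\lambda$, put $A_{(i,k)}(\lambda)=\{s\in S_i:\lambda_s\ge k\}$ and $b_\kappa=|A_\kappa(\lambda)|$. A term of (2) with monomial $u^\mu$ satisfies
$$\|\mu\|^2=\sum_{i,k,l}|A_{(i,k)}\cap A_{(i,l)}|\le\sum_{i,k,l}\min(b_{(i,k)},b_{(i,l)})=\|\lambda\|^2 .$$
Equality holds exactly when the sets of each colour are nested, that is, when $\mu\in W\lambda$ and $A_\kappa=A_\kappa(\mu)$.

The first $\lambda_r$ columns of colour $i$ and the first $\lambda_s$ columns of colour $j\neq i$ are joined by exactly $\min(c_{ij}\lambda_r,c_{ji}\lambda_s)$ links. So the coefficient of $u^\lambda$ in $\Phi^\alpha_{b,p}$ is
$$K_\lambda\prod_\kappa p_\kappa(w_{A_\kappa(\lambda)}).$$

The ring $\mathbb C[w]^{W_\lambda}$ is generated by the power sums over the sets $\{s\in S_i:\lambda_s=k\}$. Each of these is a difference of power sums over two of the sets $S_i,A_{(i,1)}(\lambda),A_{(i,2)}(\lambda),\dots$. Hence the products $\prod p_\kappa$ span $\mathbb C[w]^{W_\lambda}$ over $\mathbb C[w]^W$.

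*Step 3. Conclusion.*

By Steps 1 and 2, we can cancel the leading terms of any $h$, one $W$-orbit at a time, while introducing only exponents of smaller norm. This proves the spanning statement. It also shows that the filtration by $\|\lambda\|^2$ has associated graded space
$$\bigoplus_{\lambda\in\mathbb N^S/W}\mathbb C[w]^{W_\lambda}K_\lambda u^\lambda .$$

The orbits $W\lambda$ correspond bijectively to the chains $(\beta_k)$, through $b_\kappa=|A_\kappa(\lambda)|$. The weight of $K_\lambda u^\lambda$, read off from (2) with $p=1$, is the numerator in (3). The character of $\mathbb C[w]^{W_\lambda}$ is the inverse of the denominator. ∎

## 5. Normality

**Lemma 5.** The normalization $\widetilde Z^\alpha\to Z^\alpha$ is bijective. Consequently, every morphism from a normal variety to $Z^\alpha$ lifts to $\widetilde Z^\alpha$.

*Proof.* Write a point of $Z^\alpha$ as $f_i=D_if_i'$, with $f'\in\mathring Z^\beta$ and $D_i$ monic. The group $U$ acts on $Z^\alpha$, since it fixes $v$. For any nonzero vector of $V_i$, a general $U$-translate has nonzero $v_i$-component. So after a general translation we may assume that $Q_i'(\zeta)\ne0$ for all $i$ and all roots $\zeta$ of $\prod_j D_j$.

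By (Z1), $Z^\alpha$ near $f$ is then étale-locally a product $\mathring Z^\beta\times\prod_\zeta Z^{\gamma_\zeta}$. The component of $f$ in $Z^{\gamma_\zeta}$ is the point where $n=1$ and each $Q_i$ is a power of $t-\zeta$.

The first factor is smooth. Rescaling $t-\zeta$ makes $Z^{\gamma_\zeta}$ an irreducible positively graded cone, with that point as its vertex. Its normalization is again an irreducible positively graded cone, so it has one point over the vertex. Normalization commutes with étale base change and with products. Hence $f$ has exactly one preimage.

Now let $E\to Z^\alpha$ be a morphism with $E$ normal. The projection $(E\times_{Z^\alpha}\widetilde Z^\alpha)_{\rm red}\to E$ is finite and bijective. In characteristic zero it is therefore birational, and so it is an isomorphism. ∎

Fix $b,p$ and drop them from the notation. By Lemma 5, $\Phi^\alpha$ is a function on the *set* $Z^\alpha$, and its pullback to any normal variety is regular. It ignores defect:
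$$\Phi^{\alpha+\gamma}(QD,n)=\Phi^\alpha(Q,n)\qquad\text{for all }(Q,n)\in Z^\alpha,\ D\in\mathbb A^\gamma. \tag{4}$$
Indeed, both sides are regular on the normal variety $\widetilde Z^\alpha\times\mathbb A^\gamma$. They agree where all roots are distinct, because every term of (2) that involves a new index $s$ contains the factor $u_s=0$.

**Proof of part 1.** By Proposition 4, it suffices to show that each $\Phi^\alpha$ is regular on $Z^\alpha$.

The coordinates of $\log n\in\mathfrak n$ are polynomials in the $f_i/Q_i$. So for large $M$ we have a morphism to an affine space,
$$\iota:Z^\alpha\to E=\mathbb A^\alpha\times\{\xi\in\mathfrak n[t]:\deg\xi<M|\alpha|\},\qquad (Q,n)\mapsto(Q,\ P^M\log n).$$
Since $\mathfrak n$ acts nilpotently on each $V_i$, for large $L$ the vectors $P^L\exp(\xi/P^M)v_i$ are polynomial in $t$, $Q$ and $\xi$. They define a morphism
$$\rho:E\to Z^{\alpha'},\qquad (Q,\xi)\mapsto\big((P^L)_{i\in I},\ \exp(\xi/P^M)\big),\qquad \alpha'=L|\alpha|\sum_i\alpha_i .$$

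The composite $\rho\iota$ leaves $n$ unchanged and replaces each $Q_i$ by its multiple $P^L$. So it only adds defect, and (4) gives
$$\Phi^\alpha=(\Phi^{\alpha'}\circ\rho)\circ\iota .$$
The function $\Phi^{\alpha'}\circ\rho$ is regular because $E$ is normal. Hence $\Phi^\alpha$ is regular on $Z^\alpha$, and $Z^\alpha$ is normal.

In $\mathcal{QM}^\alpha$, the quasi-maps with no defect at $\infty$ and with value at $\infty$ in the big cell form an open set isomorphic to $N\times Z^\alpha$. Its translates under $G\times PGL_2$ cover $\mathcal{QM}^\alpha$. So normality passes from $Z^\alpha$ to $\mathcal{QM}^\alpha$, as do all the properties in part 2. ∎

## 6. Singularities

We use the following theorem of Elkik and Kawamata–Matsuda–Matsuki; see [KM, Theorems 5.22 and 5.10].

> Let $Z$ be a normal complex variety, and let $\Delta\ge0$ be a $\mathbb Q$-divisor with $K_Z+\Delta$ $\mathbb Q$-Cartier. Suppose that $(Z,\Delta)$ is klt, that is, every prime divisor over $Z$ has discrepancy greater than $-1$. Then $Z$ has rational singularities. In particular, it is Cohen–Macaulay.

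Write $Z=Z^\alpha$. Choose positive integers $d_i$ with $c_{ij}d_i=c_{ji}d_j$, all equal to $1$ in simply laced type. Put
$$\Omega=\bigwedge_{s\in S}\Big(dw_s\wedge\frac{du_s}{u_s}\Big),\qquad F=K_\lambda u^\lambda,\quad\text{where }\lambda_s=d_i\text{ for }s\in S_i .$$
The form $\Omega$ is $W$-invariant, so it is a rational top form on $Z$.

We have $F=\Phi^\alpha_{b,1}$, where $b_{(i,k)}=a_i$ for $k\le d_i$ and $b_{(i,k)}=0$ otherwise. So $F$ is regular. For $\beta<\alpha$ the sum $\Phi^\beta_{b,1}$ is empty. By (4), **$F$ vanishes on $Z\setminus\mathring Z$**.

Let $\partial_i\subset Z\setminus\mathring Z$ be the closure of the divisor $\prod_{s\in S_i}u_s=0$ of the generic locus.

**Lemma 6.** $\operatorname{div}\Omega=-\sum_i\partial_i$ and $\operatorname{div}F=\sum_id_i\partial_i$.

*Proof.* This is clear on the generic locus. It remains to show that $\Omega$ and $F$ have order zero along each component of $\{\delta=0\}$ in the charts from the proof of Lemma 2. Factors involving an index other than $r,s$ have order zero there, so we may take $S=\{r,s\}$.

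Suppose $r,s\in S_i$. Then
$$\Omega=\pm\frac{\delta\,dw_r\wedge dw_s\wedge d\sigma\wedge dy}{y(\delta\sigma-y)},\qquad F=\big(y(\delta\sigma-y)\big)^{d_i}.$$
Up to sign, the numerator of $\Omega$ is the standard volume form of $Z^{2\alpha_i}=\mathbb A^4$. The function $y(\delta\sigma-y)$ does not vanish identically on $\{\delta=0\}$. So both orders are zero.

Suppose $r\in S_i$ and $s\in S_j$ with $i\ne j$. By (1), the components of $\{\delta=0\}$ are toric divisors, along which $\delta^\nu u_r^ku_s^l$ has order $\nu+c_{ij}k$ or $\nu+c_{ji}l$. In either case $\delta$ has order one and $F=\pm\delta^{-c_{ij}d_i}u_r^{d_i}u_s^{d_j}$ has order zero. Finally,
$$\Omega=\pm\,\delta\ dw_s\wedge\frac{d\delta}{\delta}\wedge\frac{du_r}{u_r}\wedge\frac{du_s}{u_s}$$
has order zero, since the invariant form of the torus has a simple pole along every toric divisor. ∎

**Lemma 7.** Let $Z'\to Z$ be a birational morphism with $Z'$ normal, and let $\Gamma\subset Z'$ be a prime divisor. Then $\operatorname{ord}_\Gamma\Omega\ge-1$.

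*Proof.* Normalize $Z'$ in the finite extension $\mathbb C(w,u)$ of its function field. Let $\Gamma'$ be a prime divisor over $\Gamma$, with ramification index $e$ and local equation $\tau$.

The $w_s$ are integral over $\mathbb C[Z]$, so the forms $dw_s$ are regular at a general point of $\Gamma'$. Each $du_s/u_s$ is an integer multiple of $d\tau/\tau$ plus a regular form. Hence $\operatorname{ord}_{\Gamma'}\Omega\ge-1$. Now apply the Hurwitz formula $\operatorname{ord}_{\Gamma'}\Omega+1=e\,(\operatorname{ord}_\Gamma\Omega+1)$. ∎

**Proof of part 2.** Put $\varepsilon=1/\max_id_i$, $K_Z=\operatorname{div}\Omega$ and $\Delta=\sum_i(1-\varepsilon d_i)\partial_i\ge0$. By Lemma 6, $K_Z+\Delta=-\varepsilon\operatorname{div}F$, which is $\mathbb Q$-Cartier. The discrepancy of a prime divisor $\Gamma$ over $Z$ is therefore
$$\operatorname{ord}_\Gamma\Omega+\varepsilon\operatorname{ord}_\Gamma F .$$

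If $\Gamma$ maps into $Z\setminus\mathring Z$, then $\operatorname{ord}_\Gamma F>0$, and the discrepancy exceeds $-1$ by Lemma 7. Otherwise the image of $\Gamma$ meets the smooth open set $\mathring Z$. There $\Omega$ and $F$ are regular, so the discrepancy is nonnegative. Thus $(Z,\Delta)$ is klt, and $Z$ is Cohen–Macaulay with rational singularities.

In simply laced type, $\varepsilon=1$ and $\Delta=0$. Then $K_Z$ is Cartier, so $Z$ is Gorenstein. The discrepancies are integers greater than $-1$, so the singularities are canonical. ∎

## 7. The fermionic recursion

**Proof of part 3.** The coarse space of $M^\alpha$ has quotient singularities, which are rational, and it is proper and birational over $Z^\alpha$. Since $Z^\alpha$ is affine with rational singularities, $R\Gamma(M^\alpha,\mathcal O)=\mathbb C[Z^\alpha]$. So in every type $\mathfrak J_\alpha$ is given by (3).

In simply laced type, the exponent of $q$ in (3) is $\sum_{k\ge1}(\beta_k,\beta_k)/2$. Hence
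$$\mathfrak J_\alpha=\sum_{\alpha=\beta_0\ge\beta_1\ge\cdots}\ \prod_{k\ge1}\frac{q^{(\beta_k,\beta_k)/2}z^{\beta_k^*}}{(q)_{\beta_{k-1}-\beta_k}} .$$
Fix $\beta_1=\beta$, as in [La]. The sum over $\beta_2,\beta_3,\dots$ of the factors with $k\ge2$ is $\mathfrak J_\beta$. This is the recursion. ∎

By [FFJMM], the recursion is equivalent to the statement that the J-function is an eigenfunction of the difference Toda system. So [BF1, Corollary 1.6] follows as well.

## Appendix. Proofs of the standard facts

Let $\Lambda$ be a reduced $\mathbb C$-algebra and $P\in\Lambda[t]$ a monic polynomial. Let $J_P\subset\Lambda[t,1/P]$ be the non-unital subalgebra of elements vanishing at $\infty$.

We use partial fractions in a unipotent group $H$. Write $H(J)=\exp(\operatorname{Lie}H\otimes J)$. If an algebra $J$ is the vector space direct sum of subalgebras $J'$ and $J''$, then multiplication $H(J')\times H(J'')\to H(J)$ is bijective. This follows by induction along a central series.

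**Proof of (Z1).** Both sides are reduced, so it suffices to compare $\Lambda$-points. If $P',P''$ generate the unit ideal, then $J_{P'P''}=J_{P'}\oplus J_{P''}$. Given $(Q'Q'',n)$, write
$$n=g''n'=g'n'',\qquad g',n'\in N(J_{P'}),\quad g'',n''\in N(J_{P''}).$$
Then $Q_i'n'v_i=(Q_i'')^{-1}(g'')^{-1}f_i$ has coordinates in $\Lambda[t,1/P']\cap\Lambda[t,1/P'']=\Lambda[t]$. So $(Q',n')$ is a point of $Z^\beta$. Likewise $(Q'',n'')$ is a point of $Z^\gamma$.

Conversely, given these two points, the factorization $n'n''^{-1}=(g'')^{-1}g'$ determines $g'$, $g''$ and $n$. The same intersection argument shows that $Q_i'Q_i''nv_i$ is polynomial.

Applying $\chi_i$ to the two expressions for $n$ gives $\chi_i(g'')=\chi_i(n'')$. Hence $\chi_i(n)=\chi_i(n')+\chi_i(n'')$. ∎

**Proof of (Z2).** *The variety $\mathring Z^\alpha$ is affine.* Over an affine open subset $\operatorname{Spec}\Lambda$, the universal map $f:\operatorname{Spec}\Lambda[t]\to Gv=G/U$ lifts to some $g\in G(\Lambda[t])$. This is because $U$-torsors on affine schemes are trivial. Write
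$$g=n\cdot\prod_i\alpha_i(Q_i)\cdot g_+,\qquad g_+\in U(\Lambda[t,1/P]).$$
Since $\Lambda[t,1/P]=J_P\oplus\Lambda[t]$, exactly one lift has $g_+\in U(J_P)$. These lifts glue, and their degrees in a faithful representation are bounded by some $d$.

So $\mathring Z^\alpha$ is a retract, via $g\mapsto gv$, of the affine variety $\{g\in G(\mathbb C[t]):\deg g\le d,\ gv\in Z^\alpha\}$. Hence it is affine.

*Fibres.* We use induction on $|\alpha|$, the case $\alpha=0$ being trivial. Let $C$ be an irreducible component of $\pi^{-1}(Q)$. A zero of $f_i$ is a root of $Q_i$. So $C\setminus\mathring Z^\alpha$ is covered by the images of finitely many fibres in degrees $\alpha-\alpha_i$, and has dimension at most $|\alpha|-1$.

This set is nonempty: $C$ is closed and $T$-stable, so it contains $(Q,1)$. It is the complement of an affine open subset of $C$, so it is either all of $C$ or of pure codimension one. Thus $\dim C\le|\alpha|$.

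*Smoothness and irreducibility.* The tangent bundle $\mathcal T$ of $G/B$ is globally generated. So for a based map $\phi$ of degree $\beta$, the bundle $\phi^*\mathcal T(-\infty)$ has $h^1=0$ and $h^0=2|\beta|$. Hence $\mathring Z^\beta$ is smooth of pure dimension $2|\beta|$, as in [FM, §3.5].

By the fibre bound, every component of $\mathring Z^\beta$ dominates $\mathbb A^\beta$. So the points with distinct roots are dense in each $\mathring Z^\beta\times\mathbb A^{\alpha-\beta}$, and the generic locus is dense in $Z^\alpha$. The description of that locus in §2 used only (Z1), and it shows that the locus is irreducible of dimension $2|\alpha|$. ∎

## References

[BDF] A. Braverman, G. Dobrovolska, M. Finkelberg, *Gaiotto–Witten superpotential and Whittaker D-modules on monopoles*, Adv. Math. 300 (2016).

[BF1] A. Braverman, M. Finkelberg, *Semi-infinite Schubert varieties and quantum K-theory of flag manifolds*, J. Amer. Math. Soc. 27 (2014), 1147–1168; arXiv:1111.2266.

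[BF2] A. Braverman, M. Finkelberg, *Twisted zastava and q-Whittaker functions*, arXiv:1410.2365.

[BFN] A. Braverman, M. Finkelberg, H. Nakajima, *Coulomb branches of 3d N=4 quiver gauge theories and slices in the affine Grassmannian*, arXiv:1604.03625.

[Fa] G. Faltings, *Algebraic loop groups and moduli spaces of bundles*, J. Eur. Math. Soc. 5 (2003).

[FFJMM] B. Feigin, E. Feigin, M. Jimbo, T. Miwa, E. Mukhin, *Fermionic formulas for eigenfunctions of the difference Toda Hamiltonian*, Lett. Math. Phys. 88 (2009).

[FFKM] B. Feigin, M. Finkelberg, A. Kuznetsov, I. Mirković, *Semi-infinite flags II*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999).

[FKMM] M. Finkelberg, A. Kuznetsov, N. Markarian, I. Mirković, *A note on a symplectic structure on the space of G-monopoles*, Comm. Math. Phys. 201 (1999).

[FM] M. Finkelberg, I. Mirković, *Semi-infinite flags I*, Amer. Math. Soc. Transl. Ser. 2, 194 (1999); arXiv:alg-geom/9707010.

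[Ka] S. Kato, *Frobenius splitting of Schubert varieties of semi-infinite flag manifolds*, Forum Math. Pi 9 (2021), e5.

[KM] J. Kollár, S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[La] A. Labelle, *On a specialization of Toda eigenfunctions*, arXiv:2502.10655.

[MW] D. Muthiah, A. Weekes, *Fundamental monopole operators and embeddings of Kac-Moody affine Grassmannian slices*, arXiv:2211.04788.

[NW] H. Nakajima, A. Weekes, *Coulomb branches of quiver gauge theories with symmetrizers*, arXiv:1907.06552.

[We] A. Weekes, *Generators for Coulomb branches of quiver gauge theories*, arXiv:1903.07734.
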